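\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qes}[thm]{Question}

\newcommand{\M}[1]{\overline{\mathrm{M}}_{0,#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\maj}{maj}

\title[Line bundles and products of forgetful maps]{Line bundles on Contractions of $\overline{\mathrm{M}}_{0,n}$\\ by Products of Forgetful Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi proved that a line bundle on $\M{n}$ descends along a Kapranov map, or along a product of two forgetful maps, as soon as it has degree zero on the contracted F-curves. We prove the same, in every characteristic, for any number of forgetful and Kapranov maps with a common marking, for any three forgetful maps, and for further families of arbitrary size. We then show that, in characteristic different from $2$, the statement is false for arbitrary products of forgetful maps.
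\end{abstract}

\maketitle

\section{Introduction}

Many contractions of the moduli space $\M{N}$ of stable rational curves marked by a finite set $N$ are assembled from two kinds of morphisms. For $S\subseteq N$ with $|S|\ge 3$, the forgetful map $\pi^S:\M{N}\to\M{S}$ keeps the markings in $S$. If $S$ contains a distinguished marking $0$, we may compose $\pi^S$ with Kapranov's morphism \cite{Ka93} defined by $\psi_0$, and obtain $\kappa^S:\M{N}\to\PP^{|S|-3}$. For a family $\cS$ of subsets, we write $\pi^{\cS}=\prod_{S\in\cS}\pi^S$. It is easy to list the F-curves that a product of such maps contracts. We ask whether this list determines the Picard group of the contraction.

\begin{defn}
Let $g$ be a morphism from $\M{N}$ to a projective variety, and let $f:\M{N}\to Y$ be the contraction in its Stein factorization. We say that $g$ has \textbf{F-descent} if every line bundle of degree zero on all F-curves contracted by $g$ belongs to $f^\ast\Pic(Y)$.
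\end{defn}

The main theorem of Choi \cite[Theorem 1.1]{Cho24} says that $\kappa^N$ and $\pi^S\times\pi^T$ have F-descent. This covers the constructions of Kapranov, Keel and Knudsen. Alexeev had earlier treated certain Hassett spaces (see \cite[Proposition 4.6]{Fak12}), and the case of Knudsen's construction has since been extended to higher genus \cite{Cho25}. Our first two theorems allow any number of factors, and together they contain Choi's theorem. Both hold with integer coefficients and in every characteristic.

\begin{thm}\label{thm:root}
Fix $0\in N$. Every product of maps of the form $\pi^S$ or $\kappa^S$, where all the sets $S$ contain $0$, has F-descent.
\end{thm}

\begin{thm}\label{thm:three}
The morphism $\pi^{\cS}$ has F-descent whenever $\cS$ has at most three members. It also has F-descent whenever the following holds:
\begin{itemize}
\item[$(\ast)$] every $J\subseteq N$ with $|J|\ge3$ that lies in no member of $\cS$ has a partition into three nonempty parts such that no member of $\cS$ meets all three.
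\end{itemize}
Condition $(\ast)$ holds if each marking lies in at most two members. It also holds if $\cS$ is the family of maximal cliques of size at least $3$ of any graph on $N$.
\end{thm}

These results suggest that $\pi^{\cS}$ should have F-descent for every $\cS$. Our third theorem disproves this.

\begin{thm}\label{thm:false}
Assume that the characteristic is not $2$. For every sufficiently large $n$, there is a family $\cS$ of four-element subsets of $[n]$ such that $\pi^{\cS}:\M{n}\to(\PP^1)^{\cS}$ does not have F-descent.
\end{thm}

Choi regarded his theorem as evidence for the F-conjecture, which Alexeev has recently disproved \cite{Ale26a,Ale26b}. For the morphisms in our positive results, the following consequences of that conjecture remain true.

\begin{cor}\label{cor:span}
Let $g$ be as in Theorem \ref{thm:root} or \ref{thm:three}, with associated contraction $f$. The class of every curve contracted by $g$ is a rational linear combination of contracted F-curves. Every morphism from $\M{N}$ to a projective variety that contracts these F-curves factors through $f$.
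\end{cor}

We do not use coinvariant divisors. Instead, we trivialize a line bundle near each fiber by a monomial in the differences of the marked points. The language of set functions and weights on pairs that encodes such monomials follows Fedorchuk \cite{Fe14}. Theorem \ref{thm:root} applies to the hypergraph morphisms of Castravet and Tevelev \cite{CT08}, and its proof uses their idea of describing fibers by planar point configurations. The recursion on clusters is in the spirit of \cite{ASSU81}. For Theorem \ref{thm:false}, we construct a cycle of boundary strata inside one fiber, and a line bundle with monodromy $-1$ around it. We view F-curves as four-colorings, and exclude unwanted colorings by adding markings with constant cross-ratios. That device also appears, for a different purpose, in \cite[Section 3]{Ale26a}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} gives a local criterion for descent. Section \ref{sec:pos} proves Theorems \ref{thm:root} and \ref{thm:three} and Corollary \ref{cor:span}. Section \ref{sec:neg}, which is independent of Section \ref{sec:pos}, proves Theorem \ref{thm:false}. Section \ref{sec:disc} records what remains open.

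\subsection{Notation}
The base field $k$ is algebraically closed, $|N|\ge4$, and $[n]=\{1,\dots,n\}$. Fibers are nonempty fibers over closed points, with the reduced structure. A \textbf{level set} of a function is a nonempty preimage of a point.

\section{Preliminaries}\label{sec:prelim}

\subsection{Boundary strata and F-curves}
A \textbf{split} of $N$ is a partition $\{I,I^c\}$ with $|I|,|I^c|\ge2$. It defines a boundary divisor $\Delta_I$. Two splits are \textbf{compatible} if a side of one is contained in a side of the other. We identify a stable tree $T$ with leaves $N$ with the set of pairwise compatible splits given by its internal edges. The closed stratum $M_T=\bigcap_{I\in T}\Delta_I$ is irreducible. Two strata meet exactly when their trees are compatible, meaning that $T\cup T'$ is a tree. Deleting an internal vertex of $T$ partitions $N$ into \textbf{branches}. The divisor $\Delta_I$ meets $M_T$ exactly when $I$ is a union of branches at some vertex. We say that $T$ \textbf{displays} $ab|cd$ if one of its splits separates $a,b$ from $c,d$. In that case $\pi^{\{a,b,c,d\}}$ maps $M_T$ to the point $\Delta_{\{a,b\}}$.

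A \textbf{coloring} is a map to a fixed set of four colors. A surjective coloring $\chi$ of $N$, with color classes $A,B,C,D$, determines the class of an F-curve $F_\chi=F(A,B,C,D)$. If $\chi|_S$ is surjective, then $\pi^S_\ast F_\chi=F_{\chi|_S}$. Otherwise $\pi^S$ contracts $F_\chi$.

\subsection{Set functions and descent}
For $J\subseteq N$, let $x_J(I)$ be $1$ if $J\subseteq I$ and $0$ otherwise. Every $\varphi:2^N\to\Z$ with $\varphi(\emptyset)=0$ has a unique expansion $\varphi=\sum_{J\ne\emptyset}m_Jx_J$ with $m_J\in\Z$. We call $\varphi$ \textbf{quadratic} if $m_J=0$ for $|J|\ge3$. For disjoint sets $A,B,C$, put
\[
\partial\varphi(A,B,C)=\varphi(A\cup B\cup C)-\varphi(A\cup B)-\varphi(A\cup C)-\varphi(B\cup C)+\varphi(A)+\varphi(B)+\varphi(C).
\]
Then
\begin{equation}\label{eq:mono}
\partial x_J(A,B,C)=\begin{cases}1&\text{if $J\subseteq A\cup B\cup C$ and $J$ meets each of $A,B,C$,}\\0&\text{otherwise.}\end{cases}
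\end{equation}
In particular, $\partial$ kills quadratic functions.

A \textbf{boundary function} is a function $\varphi:2^N\to\Z$ with $\varphi(I)=\varphi(I^c)$ that vanishes on sets with at most one element. Put $D_\varphi=\sum\varphi(I)\Delta_I$, with one term for each split. Every line bundle on $\M{N}$ has the form $\cO(D_\varphi)$ by \cite{Ke92}, and by \cite[Lemma 4.3]{KM13},
\begin{equation}\label{eq:degree}
D_\varphi\cdot F(A,B,C,D)=-\partial\varphi(A,B,C).
\end{equation}
If $A\cup B\cup C=N$, then $\partial\varphi(A,B,C)=0$ by symmetry.

\begin{lem}\label{lem:local}
Let $g$ be a morphism from $\M{N}$ to a projective variety, with associated contraction $f:\M{N}\to Y$. Fix $0\in N$, put $X=N\setminus\{0\}$, and let $\varphi$ be a boundary function. Suppose that for every fiber $Z$ of $g$, some quadratic function agrees with $\varphi$ on $X$, on the singletons in $X$, and on every $I\subset X$ with $\Delta_I\cap Z\neq\emptyset$. Then $\cO(D_\varphi)\in f^\ast\Pic(Y)$.
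\end{lem}

\begin{proof}
On subsets of $X$, the quadratic function has the form $q=\sum_{i<j}b_{ij}x_{\{i,j\}}$ with $\sum b_{ij}=0$. Place the marking $0$ at infinity, and let $z_i$ be the affine coordinates of the others. Then $u=\prod(z_i-z_j)^{b_{ij}}$ is a well-defined unit on $\mathrm{M}_{0,N}$. Its order along $\Delta_I$, for $I\subset X$, is $q(I)$. Hence the support of $D_\varphi-\operatorname{div}u$ misses $Z$. As $f$ is proper, $\cO(D_\varphi)$ is trivial over the members of an open cover of $Y$. Since $f_\ast\cO=\cO_Y$, the transition functions descend to $Y$.
\end{proof}

\section{Characterizing Line Bundles via Contracted F-curves}\label{sec:pos}

Throughout this section, $\varphi$ is a boundary function such that $D_\varphi$ has degree zero on the F-curves contracted by the morphism under consideration.

\subsection{Proof of Theorem \ref{thm:root}}
Put $X=N\setminus\{0\}$. For $J\subseteq X$, let $V_J$ be the space of functions $J\to k$ modulo constants. Root a stable curve at $0$. Each component determines a \textbf{cluster} $J\subseteq X$, consisting of the markings on or beyond it. Placing the direction of $0$ at infinity, the positions of these markings give a point $[z^J]\in\PP(V_J)$. The level sets of $z^J$ are the maximal proper subclusters of $J$, where singletons also count as clusters. These data determine the curve. For $S\subseteq X$ with $|S|\ge2$, the map $\kappa_S:=\kappa^{S\cup\{0\}}$ sends the curve to $[z^J|_S]\in\PP(V_S)$, where $J$ is the smallest cluster containing $S$.

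This description has two consequences. First, $\pi^{S\cup\{0\}}$ has the same fibers as $\prod_{S'\subseteq S}\kappa_{S'}$, and hence the same associated contraction. We may therefore assume that $g=\prod_{S\in\cS}\kappa_S$ for a family $\cS$ of subsets of $X$. Second, $\kappa_S$ contracts $F(A,B,C,D)$, where $0\in D$, unless $S$ lies in $A\cup B\cup C$ and meets all three sets.

Let $Z$ be the fiber of $g$ over a tuple of lines $y_S\subseteq V_S$. We verify the hypothesis of Lemma \ref{lem:local}.

\smallskip
\textbf{Step 1.} \emph{A family of sets containing all clusters.} For $J\subseteq X$, define the linear space
\[
W_J=\{z\in V_J\mid z|_S\in y_S\text{ for all }S\in\cS\text{ with }S\subseteq J\}.
\]
Let $\cR$ be the smallest family that contains $X$ and, together with any $J$, contains all level sets of all $z\in W_J$. For a curve in $Z$ we have $z^J\in W_J$ for each component. Thus $\cR$ contains all clusters of all curves in $Z$, including the singletons.

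Let $I,J\in\cR$ with $I\cap J\ne\emptyset$. There is a chain $X=I_0\supseteq\dots\supseteq I_r=I$ in which $I_{t+1}$ is a level set of an element of $W_{I_t}$. Restriction maps $W_{I_t}$ into $W_{I_t\cap J}$, so intersecting with $J$ gives a chain of the same kind starting at $J$. Hence $I\cap J\in\cR$. The same chain shows that
\begin{equation}\label{eq:level}
\text{if $I,J\in\cR$ and $I\subsetneq J$, then $I$ lies in a level set of a nonzero element of $W_J$.}
\end{equation}

\smallskip
\textbf{Step 2.} \emph{The quadratic function.} Call $J\in\cR$ \textbf{principal} if it is the smallest member of $\cR$ containing some two-element set, and choose one such set $e_J$. For $I\in\cR$, we have $e_J\subseteq I$ exactly when $J\subseteq I$. The matrix $(x_{e_J}(I))$, indexed by principal sets, is therefore unitriangular. So some integer combination $q$ of the $x_{e_J}$ agrees with $\varphi$ on all principal sets. It also agrees with $\varphi$ on singletons.

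\smallskip
\textbf{Step 3.} \emph{The function $\theta=\varphi-q$ vanishes on $\cR$.} We use induction on $|J|$, and may assume that $J\in\cR$ is neither a singleton nor principal. By \eqref{eq:level}, $W_J\ne0$. If $W_J$ were spanned by one element $z$, then by \eqref{eq:level} no smaller member of $\cR$ would contain a pair $i,j\in J$ with $z_i\ne z_j$, and $J$ would be principal. So we can choose independent $z,w\in W_J$. They define a map $\rho=(z,w):J\to k^2$ whose image $\Omega$ is not collinear. By Step 1, the nonempty preimages of lines and of points belong to $\cR$, and they are proper subsets of $J$. Moreover, $\rho(S)$ is collinear for every $S\in\cS$ contained in $J$, because $z|_S$ and $w|_S$ both lie in $y_S$.

Let $\ell$ range over the lines containing at least two points of $\Omega$, and let $r_p$ be the number of these through $p\in\Omega$. For $U\subseteq\Omega$, set
\[
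G(U)=\theta(\rho^{-1}U),\qquad G'(U)=\sum_\ell G(U\cap\ell)-\sum_{p\in U}(r_p-1)\,G(\{p\}).
\]
We show that $G(U)=G'(U)$ by induction on $|U|$. If $U$ is collinear, this holds because two lines share at most one point. Otherwise, choose a line $\ell_0$ through two points of $U$, call one of them $p$, and partition $U$ into
\[
A=\{p\},\qquad B=(U\cap\ell_0)\setminus\{p\},\qquad C=U\setminus\ell_0.
\]
No line meets all of $A,B,C$, so $\partial G'(A,B,C)=0$. For the same reason, no $S\in\cS$ contained in $J$ meets all of $\rho^{-1}A,\rho^{-1}B,\rho^{-1}C$. The F-curve with these three parts is therefore contracted, and $\partial G(A,B,C)=0$ by \eqref{eq:degree}. The induction hypothesis now gives $G(U)=G'(U)$.

Finally, $\theta(J)=G(\Omega)=G'(\Omega)$ is a combination of values of $\theta$ on smaller members of $\cR$, so it is zero. Lemma \ref{lem:local} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:three}}
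We first reduce all assertions to the one about $(\ast)$. If two markings $s,t\in J$ lie in no common member of $\cS$, then $\{s\},\{t\},J\setminus\{s,t\}$ is a partition as required. This proves $(\ast)$ for the cliques of a graph.

Suppose that each marking lies in at most two members, and that $J$ lies in no member although each pair in $J$ does. The sets $\tau(i)=\{S\in\cS\mid i\in S\}$, for $i\in J$, have at most two elements, intersect pairwise, and have no common element. They are thus the three two-element subsets of a three-element set, and the level sets of $\tau$ form the required partition. Lastly, if $|\cS|\le3$, then either each marking lies in at most two members or Theorem \ref{thm:root} applies.

Now assume $(\ast)$. By \eqref{eq:degree} and the sentence after it, for disjoint nonempty $A,B,C$ we have
\begin{equation}\label{eq:vanish}
\partial\varphi(A,B,C)=0\quad\text{if every member of $\cS$ meeting all of $A,B,C$ lies in $A\cup B\cup C$.}
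\end{equation}

\smallskip
\textbf{Step 1.} \emph{If $|J|\ge3$ and $J$ lies in no member of $\cS$, then $m_J=0$.} Take a partition $J=A\sqcup B\sqcup C$ as in $(\ast)$. By \eqref{eq:mono} and \eqref{eq:vanish}, the sum of $m_{J'}$ over the sets $J'\subseteq J$ meeting all three parts is zero. No such $J'$ lies in a member of $\cS$, so the claim follows by induction on $|J|$.

\smallskip
\textbf{Step 2.} \emph{Circles.} Fix a fiber $Z$ of $\pi^{\cS}$. Call $J\subseteq N$ \textbf{rigid} if $|J|\le3$ or $\pi^J$ is constant on $Z$. Members of $\cS$ and subsets of rigid sets are rigid. By Step 1, $\varphi$ is an integer combination of the $x_J$ with $J$ rigid.

Let $t$ be a triple of markings. Contracting a stable curve onto the component that separates them gives a map $\rho_t:N\to\PP^1$, normalized by sending $t$ to $0,1,\infty$. Let $U$ be the set of markings at which the value of $\rho_t$ is the same for all curves in $Z$. Partition $U$ into classes $A_1,\dots,A_r$ according to this value. We call the partitioned set $U$ the \textbf{circle} $\Gamma(t)$. If a triple $t'$ meets three classes, then $\rho_{t'}$ and $\rho_t$ differ by a M\"obius transformation that is constant on $Z$, so $\Gamma(t')=\Gamma(t)$. Consequently, a rigid set meeting three classes lies in $U$.

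For each circle $\Gamma$, order its classes and define a functional on set functions by
\[
\lambda_\Gamma(\theta)=\sum_{i=2}^{r-1}\partial\theta(A_1\cup\dots\cup A_{i-1},\ A_i,\ A_{i+1}\cup\dots\cup A_r).
\]
By \eqref{eq:vanish}, $\lambda_\Gamma(\varphi)=0$. If $J$ is rigid and meets $s$ classes, then \eqref{eq:mono} gives $\lambda_\Gamma(x_J)=\max(s-2,0)$.

\smallskip
\textbf{Step 3.} \emph{Reduction modulo quadratic functions.} Let $\cG$ consist of the singletons, their complements, and the sets $I$ with $\Delta_I\cap Z\ne\emptyset$. Write $\theta\equiv\theta'$ if $\theta-\theta'$ agrees on $\cG$ with a quadratic function.

Suppose that $\{a,b,c\}$ and $\{a,b,d\}$ are distinct triples, each meeting three classes of $\Gamma$. Then no curve in $Z$ displays $ac|bd$ or $ad|bc$, so $x_a(1-x_b)(x_c-x_d)$ vanishes on $\cG$. Hence $x_{\{a,b,c\}}\equiv x_{\{a,b,d\}}$. Any two triples meeting three classes of $\Gamma$ are linked by such exchanges. So the class of $x_t$ modulo $\equiv$ depends only on $\Gamma=\Gamma(t)$, and we denote it by $x_\Gamma$. We claim that
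\begin{equation}\label{eq:reduce}
x_J\equiv\sum_\Gamma\lambda_\Gamma(x_J)\,x_\Gamma\qquad\text{for every nonempty rigid }J.
\end{equation}
This is clear for $|J|\le3$. Otherwise, let $T$ be the dual tree of the curve $\pi^J(Z)$. Choose $j\in J$, and choose $a,b\in J\setminus\{j\}$ in distinct branches at the vertex adjacent to the leaf $j$. For $I\in\cG$, the set $I\cap J$ is empty, or $J$, or a side of an edge of $T$, possibly a leaf edge. Only the edge at $j$ separates $j$ from both $a$ and $b$. Therefore
\[
x_{J\setminus\{j\}}-x_J=x_{\{a,b\}}-x_{\{a,b,j\}}\quad\text{on }\cG,
\]
and so $x_J\equiv x_{J\setminus\{j\}}+x_{\Gamma(\{a,b,j\})}$. The circles of which $J$ meets at least three classes correspond to the internal vertices of $T$, and the number of classes met is the valence. Forgetting $j$ thus lowers $\lambda_\Gamma(x_J)$ by one for $\Gamma=\Gamma(\{a,b,j\})$, and leaves it unchanged for the other circles. This proves \eqref{eq:reduce} by induction.

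By linearity, $\varphi\equiv\sum_\Gamma\lambda_\Gamma(\varphi)x_\Gamma=0$, and Lemma \ref{lem:local} applies.\qed

\subsection{Proof of Corollary \ref{cor:span}}
A divisor class orthogonal to the contracted F-curves is a pullback along $f$, so it is orthogonal to every contracted curve. The first assertion follows by duality. A morphism to a projective variety that contracts these F-curves therefore contracts all curves in the fibers of $f$. It factors through $f$ by the rigidity lemma \cite[Lemma 1.15]{Deb01}.\qed

\section{A Product of Forgetful Maps without F-descent}\label{sec:neg}

We first lift an arbitrary cycle of boundary strata into one fiber of a product of forgetful maps, keeping control of the contracted F-curves. We then exhibit a suitable cycle in $\M{135}$.

\subsection{Lifting a cycle of strata into a fiber}
Let $m\ge4$ be even. Let $T_1,\dots,T_m$ be stable trees with leaf set $P$, such that $T_j$ and $T_{j+1}$ are compatible for every $j$ modulo $m$. A \textbf{slice in direction $i$} of a product of sets is a subset obtained by fixing the $i$th coordinate.

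\begin{defn}\label{def:adm}
A surjective coloring $\chi$ of $P$ is \textbf{admissible} if there are internal vertices $v_1,\dots,v_t$ of the trees $T_j$, with sets of branches $\mathcal B_1,\dots,\mathcal B_t$, and a coloring $\Xi$ of $\mathcal B_1\times\dots\times\mathcal B_t$ such that:
\begin{enumerate}
\item $\chi(y)=\Xi(b_1(y),\dots,b_t(y))$, where $b_i(y)$ is the branch at $v_i$ containing $y$;
\item $\Xi$ takes at most two values on each slice.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:lift}
There are a finite set $N\supseteq P$ and a family $\cS$ of four-element subsets of $N$ with the following properties.
\begin{enumerate}
\item If $\pi^{\cS}$ contracts $F_\chi$ and $\chi|_P$ is surjective, then $\chi|_P$ is admissible.
\item One fiber of $\pi^{\cS}$ contains connected closed sets $Z_1,Z'$ such that $\pi^P(Z_1)\subseteq M_{T_1}$, $\pi^P(Z')\subseteq M_{T_2}\cup\dots\cup M_{T_m}$, and $\pi^P(Z_1\cap Z')$ meets both $M_{T_2}$ and $M_{T_m}$.
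\end{enumerate}
\end{prop}

\begin{proof}
For a tree $T$ with leaves $P$, form $\widehat T$ by attaching a new leaf at the midpoint of each internal edge, labeled by the split of that edge. Let $L_j\supseteq P$ be the set of leaves of $\widehat T_j$, and put
\[
H=L_1\times\dots\times L_m,\qquad N=P\sqcup\bigl(H\times[4^{|H|}+1]\bigr).
\]
We write $h^\tau$ for $(h,\tau)$ and call $H\times\{\tau\}$ a \textbf{layer}. For $y\in P$, let $\bar y=(y,\dots,y)\in H$. The family $\cS$ consists of the sets underlying the following quartets.
\begin{itemize}
\item[(Q1)] $y\,\bar y^\tau\,|\,y'y''$, for distinct $y,y',y''\in P$ and any $\tau$.
\item[(Q2)] $h^\tau h'^\tau\,|\,g^\sigma g'^\sigma$, where $h,h'\in H$ differ exactly in the $j$th coordinate, $g\ne g'$ lie in $H$, $(-1)^j(\sigma-\tau)>0$, and either $g_j=g'_j$ or an edge of $\widehat T_j$ separates $h_j,h'_j$ from $g_j,g'_j$.
\end{itemize}

\smallskip
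\textbf{Step 1.} \emph{A cycle of trees on $N$.} A \textbf{placement} on $\widehat T$ is a partition of each layer into groups, with each group put at a vertex of $\widehat T$, possibly a leaf. Each $y\in P$ is put at its own leaf. The groups and the edges of $\widehat T$ define pairwise compatible splits of $N$, after discarding those with a side of size less than two. A placement thus defines a stratum of $\M{N}$, which $\pi^P$ maps into $M_T$.

Let $\Theta_j$ be the placement on $\widehat T_j$ that puts the group $\{h^\tau\mid h_j=l\}$ at the leaf $l$, for all $l$ and $\tau$. We pass from $\Theta_j$ to $\Theta_{j+1}$ through placements on $R=\widehat{T_j\cup T_{j+1}}$, whose leaves are $L_j\cup L_{j+1}$. Each edge of $\widehat T_j$ partitions $L_j$ in the same way as some edge of $R$. So putting the groups of $\Theta_j$ at the same leaves of $R$ refines the tree of $\Theta_j$, and likewise for $\Theta_{j+1}$.

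Starting from the first of these two placements on $R$, we move each $h^\tau$ along the path from $h_j$ to $h_{j+1}$. We treat one layer at a time, in increasing order if $j$ is even and in decreasing order if $j$ is odd. For a given layer, run through the directed edges $v\to w$ of $R$ in order of increasing number of vertices on the side of $v$. The edges of any path then occur in their natural order. When $v\to w$ is reached, all markings of the layer whose path uses it are at $v$. If there are any, perform three operations: split them off from their group, move the new group to $w$, and merge it with the group of the same layer at $w$, if there is one. Each operation replaces a tree by a compatible one, since the old and new sides involved are nested. We end at the refinement of $\Theta_{j+1}$.

This gives a cyclic sequence of strata in which consecutive members meet.

\smallskip
\textbf{Step 2.} \emph{All these trees display all the quartets.} For (Q1), note that $\bar y^\tau$ never leaves the leaf $y$.

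Consider a quartet (Q2) with index $j$. The markings $h^\tau,h'^\tau$ lie in one group, except possibly at $\Theta_j$ and during the two adjacent passages. In the passage to $\Theta_j$, they stay in one group until their paths diverge, and afterwards both lie on the path joining $h_j$ to $h'_j$. In the passage from $\Theta_j$, both lie on the path joining $h_j$ to $h'_j$ until they are merged at the first common vertex of their paths. By the sign condition, layer $\sigma$ moves before layer $\tau$ in the first passage, and after it in the second. So whenever $h^\tau,h'^\tau$ are in different groups, $g^\sigma,g'^\sigma$ sit at the leaves $g_j,g'_j$, in one group if $g_j=g'_j$. In every case a group or an edge displays the quartet.

All the strata therefore lie in one fiber of $\pi^{\cS}$. Let $Z_1$ be the stratum of $\Theta_1$, and let $Z'$ be the union of the other strata in the sequence. The two neighbors of $Z_1$ map into $M_{T_1}\cap M_{T_2}$ and $M_{T_m}\cap M_{T_1}$. This proves (2).

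\smallskip
\textbf{Step 3.} \emph{Walls.} Let $\chi$ be as in (1), so that no member of $\cS$ has four colors. Two layers induce the same coloring $\eta$ of $H$. Since $\chi|_P$ is surjective, (Q1) gives $\eta(\bar y)=\chi(y)$ for all $y\in P$.

A \textbf{$j$-wall} is a pair $h,h'\in H$ of different colors that differ only in the $j$th coordinate. We say that it lies in $\Lambda\subseteq L_j$ if $h_j,h'_j\in\Lambda$. For a color $C$, let $C_j\subseteq L_j$ be the $j$th projection of $\eta^{-1}(C)$, which is nonempty. Applying (Q2) to our two layers, in the appropriate order, gives the following for any naming $A,B,C,D$ of the colors.
\begin{itemize}
\item[(W)] If a $j$-wall has colors $A,B$, then $C_j\cap D_j=\emptyset$. If this wall lies in a side $\Lambda$ of an edge of $\widehat T_j$, then $C_j\subseteq\Lambda$ or $D_j\subseteq\Lambda$.
\end{itemize}
Call $j$ \textbf{essential} if a $j$-wall exists. Then $\eta$ depends only on the essential coordinates.

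For essential $j$, each slice in direction $j$ has at most two colors. Indeed, suppose a slice contains $A,B,C$. By (W), no $j$-wall involves $D$, so $D_j=L_j$ and the slice contains $D$ as well. Then (W) excludes all $j$-walls, a contradiction.

\smallskip
\textbf{Step 4.} \emph{The vertices.} We claim that the two sides in $P$ of an internal edge of $T_j$ cannot both contain a $j$-wall. Write $L_j=\Lambda\sqcup\{l\}\sqcup\Lambda'$, where $l$ is the new leaf on this edge and $\Lambda,\Lambda'$ are the leaves on either side. Suppose there is a wall with colors $A,B$ in $\Lambda$, and a second wall in $\Lambda'$. By (W), we may assume $C_j\subseteq\Lambda$. Likewise, some color not on the second wall has its projection inside $\Lambda'$, and this color can only be $D$. So the second wall also has colors $A,B$.

Take a point of color $C$ and change its $j$th coordinate to $l$. The new color is neither $C$ nor $D$; say it is $A$. We obtain a wall with colors $A,C$ in $\Lambda\cup\{l\}$, although $B_j$ and $D_j$ both meet $\Lambda'$. This contradicts (W) and proves the claim.

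Orient each internal edge of $T_j$ away from a side containing no $j$-wall, and let $v_j$ be an internal vertex with no outgoing edge. No branch at $v_j$ contains a $j$-wall. Hence $\eta|_{P^m}$ depends on the $j$th coordinate only through its branch at $v_j$. The vertices $v_j$ with $j$ essential show that $\chi|_P$ is admissible.
\end{proof}

\subsection{A cycle of sixteen strata}
Let $E=\{00,01,10,11,\infty\}$ and $P=E\times[3]^3$. We give $P$ coordinates $c_1,c_2,c_3,c_4,w$. Here $c_1,c_2$ are the two digits of the element of $E$, both equal to $\infty$ for the element $\infty$, and $c_3,c_4,w\in[3]$. The five sets $P_e=\{e\}\times[3]^3$ are the \textbf{blocks}. Indices of the $c_i$ are taken modulo $4$, and $c_\alpha=(c_i)_{i\in\alpha}$.

For $\emptyset\ne\alpha\subseteq\beta\subseteq\{i,i+1\}$, let $T(\alpha,\beta)$ be the tree whose splits are given by the level sets of $c_\alpha$ and the level sets of $(c_\beta,w)$. Let $T_1,\dots,T_{16}$ be the sequence
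\[
T(12,12),\ T(2,12),\ T(2,2),\ T(2,23),\ T(23,23),\ \dots,\ T(1,1),\ T(1,12),
\]
in which $T_{j+4}$ is obtained from $T_j$ by increasing all indices by one. Consecutive trees are compatible, including $T_{16}$ and $T_1$, since the partitions involved form a chain under refinement.

The tree $T(\alpha,\beta)$ has one \textbf{top} vertex, a \textbf{middle} vertex for each level set of $c_\alpha$, and a \textbf{bottom} vertex for each level set of $(c_\beta,w)$. At a middle or bottom vertex, the complement of that level set is the \textbf{upper branch}.

On subsets of $E$, define
\[
q=(x_{00}-x_\infty)(x_{11}-x_\infty)-(x_{01}-x_\infty)(x_{10}-x_\infty).
\]
This function is quadratic and invariant under complementation. For $i\in\{1,2\}$, it vanishes on unions of level sets of $c_i$, and on subsets of a single level set of $c_i$.

For $I\subseteq P$, define $\mu(I)\subseteq E$ by taking majorities of three, first over $w$, then over $c_4$, then over $c_3$:
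\[
\mathbf 1_{\mu(I)}(e)=\maj_{c_3}\maj_{c_4}\maj_{w}\mathbf 1_I(e,c_3,c_4,w).
\]
The map $\mu$ commutes with complementation, and $\varphi=q\circ\mu$ is a boundary function on $P$. By the properties of $q$, we have $\varphi(I)=0$ in each of the following situations.
\begin{itemize}
\item[(a)] Membership in $I$ is a function of $(c_i,c_3,c_4,w)$, for some $i\in\{1,2\}$.
\item[(b)] $I\subseteq\{c_i=\xi\}\cup\{c_3=\xi'\}\cup\{c_4=\xi''\}$, for some $i\in\{1,2\}$ and some values $\xi,\xi',\xi''$.
\end{itemize}

\begin{lem}\label{lem:zero}
We have $D_\varphi\cdot F_\chi=0$ for every admissible coloring $\chi$ of $P$.
\end{lem}

\begin{proof}
Three points carrying at most two colors have a majority color. Suppose that this happens at every stage of the iterated majority on $P_e$, as it does if $P_e$ has at most two colors. We then obtain a \textbf{majority color} $\bar\chi(e)$, and for any set $K$ of colors, $e\in\mu(\chi^{-1}K)$ exactly when $\bar\chi(e)\in K$. If all five blocks have majority colors, then the degree \eqref{eq:degree} is a value of $-\partial q$, and so it is zero.

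Let $v_1,\dots,v_t$ and $\Xi$ be as in Definition \ref{def:adm}. Every branch at every $v_i$ has at most two colors.

\smallskip
\textbf{Case 1.} \emph{No $v_i$ is a top vertex.} For each $i$, choose a level set $\Lambda_i$ of one of $c_1,\dots,c_4$ whose complement lies in the upper branch at $v_i$. Slices of $\Xi$ in different directions intersect, so any two upper branches have at most three colors in total. As $\chi$ is surjective, the sets $\Lambda_i$ intersect pairwise. In particular, each coordinate contributes at most one level set. Outside $\bigcup\Lambda_i$, the coloring has a constant value $D$.

If $c_1$ or $c_2$ does not contribute, or if both contribute $P_\infty$, then (b) applies to every union of the other three color classes, and the degree is zero. Otherwise the level sets of $c_1$ and $c_2$ meet in a block $P_{e}$ with $e\neq\infty$. Every other block lies in an upper branch, so it has a majority color. Let $e'$ be obtained from $e$ by changing both digits. The blocks $P_{e'}$ and $P_\infty$ avoid both level sets, so $\bar\chi(e')=\bar\chi(\infty)=D$. Where $x_{e'}=x_\infty$, the function $q$ does not depend on $x_e$. We may thus assign $e$ any color, and the degree is again a value of $-\partial q$.

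\smallskip
\textbf{Case 2.} \emph{Some $v_i$ is a top vertex.} Three points differing only in $w$ lie in one branch at this vertex. So the first majority gives a coloring $\chi'$ of $E\times[3]^2$.

Suppose some $v_j$ is a bottom vertex. Its upper branch contains at least two points of each such triple, so $\chi'$ has at most two colors. Then all blocks have majority colors, and we are done.

We may now assume that each $v_i$ is a top or middle vertex of a tree $T(\alpha_i,\beta_i)$, so that $b_i$ is a function of $(c_{\beta_i},w)$. If no $\beta_i$ contains $1$, or if none contains $2$, then (a) applies to all unions of color classes. Assume that both $1$ and $2$ occur. If $t=1$, then $\chi$ is constant on blocks, so assume also that $t\ge2$.

Call a set of colors \textbf{$i$-small} if it has at most two elements and meets $\Xi(\Sigma)$ for every slice $\Sigma$ in a direction other than $i$. The colors of a slice in direction $i$ form an $i$-small set. We claim that
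\begin{equation}\label{eq:small}
\text{if $K_1,K_2,K_3$ are $i$-small, so is the set $K$ of colors lying in at least two of them.}
\end{equation}
Indeed, $K$ meets each $\Xi(\Sigma)$ by the pigeonhole principle, since $|\Xi(\Sigma)|\le2$. If $|K|\ge3$, then $K_1,K_2,K_3$ are the three two-element subsets of a set of three colors. As $t\ge2$, some slice $\Sigma$ in another direction contains the fourth color, and $\Xi(\Sigma)$ cannot meet all three. This proves \eqref{eq:small}.

By \eqref{eq:small}, the values of $\chi'$ on any level set of $c_{\beta_i}$ lie in an $i$-small set. If some $\beta_i$ is $\{1,2\}$, then $\chi'$ has at most two colors on each block, and we are done. Otherwise there are $i,j$ with $\beta_i\subseteq\{2,3\}$ and $\beta_j\subseteq\{4,1\}$. The first inclusion shows that $\chi'$ takes at most two values when only $c_4$ varies. So the second majority gives a coloring $\chi''$ of $E\times[3]$. The second inclusion shows that for fixed $e$ and $c_4$, the values of $\chi'$ lie in a $j$-small set. By \eqref{eq:small}, so do the values of $\chi''$ for fixed $e$. Hence all blocks have majority colors.
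\end{proof}

\subsection{Proof of Theorem \ref{thm:false}}
Choose a marking $p_e$ in each block $P_e$, and let $z_e$ be its coordinate when $p_\infty$ is placed at infinity. The unit
\[
u=\frac{z_{00}-z_{11}}{z_{01}-z_{10}}
\]
on $\mathrm M_{0,P}$ has order $q(\{e\mid p_e\in I\})$ along $\Delta_I$.

Suppose $\Delta_I$ meets the stratum of $T(\alpha,\beta)$. Up to complementation, $I$ is a union of level sets of $c_\alpha$, or is contained in one of them. If $\alpha\ne\{1,2\}$, then $\varphi(I)=0$ by (a) or (b). If $\alpha=\{1,2\}$, then $I$ is a union of blocks or a subset of a block, and in both cases $\varphi(I)$ equals the order of $u$ along $\Delta_I$. Let $s$ be the rational section of $\cO(D_\varphi)$ with divisor $D_\varphi$. We have shown that $s$ is a generator near $M_{T_2}\cup\dots\cup M_{T_{16}}$, and that $s/u$ is a generator near $M_{T_1}$.

The tree $T_2$ groups the blocks according to $c_2$. On $M_{T_1}\cap M_{T_2}$ we therefore have $z_{00}=z_{10}\ne z_{01}=z_{11}$, so $u=-1$. The tree $T_{16}$ groups them according to $c_1$. On $M_{T_1}\cap M_{T_{16}}$ we have $z_{00}=z_{01}\neq z_{10}=z_{11}$, so $u=1$.

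Apply Proposition \ref{prop:lift} to $T_1,\dots,T_{16}$, and put $\mathcal L=(\pi^P)^\ast\cO(D_\varphi)$. By part (1), Lemma \ref{lem:zero} and the projection formula, $\mathcal L$ has degree zero on every F-curve contracted by $\pi^{\cS}$.

Suppose that $\mathcal L$ descends along the associated contraction. The connected set $Z_1\cup Z'$ is mapped to a point, so $\mathcal L$ has a nowhere vanishing section on it. As $Z'$ and $Z_1$ are connected, reduced and projective, this section is a constant multiple of the pullback of $s$ on $Z'$, and of the pullback of $s/u$ on $Z_1$. Hence $u\circ\pi^P$ is constant on $Z_1\cap Z'$. By part (2), it takes both values $1$ and $-1$ there. This is a contradiction in characteristic different from $2$.

For $n>|N|$, keep the family $\cS$ and pull $\mathcal L$ back along the forgetful map $\M{n}\to\M{N}$. This map is a contraction, so $Y$ is unchanged and pullback of line bundles is injective. It sends F-curves to F-curves or points, so the pullback of $\mathcal L$ is again a counterexample.\qed

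\section{Further Discussion}\label{sec:disc}

The set of trees with prescribed subtrees is studied in phylogenetics under the name of a terrace \cite{SMS11}. It is known there that rooted trees behave better than unrooted ones: their terraces are connected by nearest neighbor interchanges, that is, by F-curves. Theorems \ref{thm:root} and \ref{thm:false} show a similar contrast for Picard groups.

The obstruction in Theorem \ref{thm:false} is a sign. It disappears in characteristic $2$, and it disappears for $\mathcal L^{\otimes2}$. The family $\cS$ is also very large. Our arguments therefore leave the following open.

\begin{qes}
Does every $\pi^{\cS}$ have F-descent after tensoring with $\mathbb Q$? Can F-descent fail in characteristic $2$? What is the least number of forgetful maps for which it fails?
\end{qes}

By Theorems \ref{thm:three} and \ref{thm:false}, this number is at least four, and it is finite in characteristic different from $2$.

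\end{document}
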